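\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic functions and a harmonic function]{Uniform algebras generated by holomorphic functions and a harmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact plane set and let $f$ be a continuous function on $K$ which is harmonic in the interior of $K$ and holomorphic on no component of the interior. By theorems of \v{C}irka and of Axler and Shields, $f$ and the algebra $A(K)$ generate $C(K)$ if every boundary point of $K$ is a peak point for $R(K)$, or if $f$ is real valued. We show that the conclusion fails in general, which settles the case left open by their work. We also find the exact regularity that restores it: it holds on every compact set when $f$ is H\"older continuous, and no other modulus of continuity is sufficient.
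\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact subset of the complex plane $\C$, let $K^\circ$ be its interior, and let $C(K)$ be the algebra of continuous complex valued functions on $K$ with the supremum norm. We denote by $A(K)$ the subalgebra of functions holomorphic on $K^\circ$, and by $R(K)$ the closure of the rational functions with poles off $K$. For $f\in C(K)$ we write $A(K)[f]$ for the smallest closed subalgebra of $C(K)$ containing $A(K)$ and $f$. If $f$ is holomorphic on some component of $K^\circ$, then so is every member of $A(K)[f]$. We therefore call $f\in C(K)$ \emph{admissible} if it is harmonic on $K^\circ$ and holomorphic on no component of $K^\circ$. This paper concerns the question whether every admissible function satisfies
\begin{equation}\label{eq:main}
A(K)[f]=C(K).
\end{equation}

For the closed unit disc the answer is affirmative, and it is the counterpart on the disc of Wermer's maximality theorem on the circle \cite{Wermer53}. \v{C}irka \cite{Cirka} proved in 1969 that \eqref{eq:main} holds whenever each point of $\partial K$ is a peak point for $R(K)$. In 1987, Axler and Shields \cite{AS} proved it for an arbitrary compact set, provided that $f$ is real valued. Bishop \cite{Bishop} obtained a version for bounded harmonic functions on Widom domains. Izzo \cite{Izzo} characterized $C(K)$ among the uniform algebras containing $A(K)$ and derived further sufficient conditions for \eqref{eq:main}. We refer to \cite{Boos} for Riemann surfaces, and to \cite{SW} for several variables. The theorem of \v{C}irka restricts the set and that of Axler and Shields restricts the function. To our knowledge, it has remained undecided whether both restrictions can be dropped at once. Our main result shows that they cannot.

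\begin{thm}\label{thm:counter}
There exist a compact set $K\subset\C$ and a function $f\in C(K)$ with the following properties.
\begin{enumerate}[(i)]
\item $K$ is obtained from a closed disc by removing a sequence of open discs with disjoint closures and summable radii. It is the closure of its interior, its boundary has $\sigma$-finite length, and $A(K)=R(K)$.
\item $f$ is harmonic on $K^\circ$, and $\dbar f$ has no zeros there. In particular, $f$ is admissible.
\item There is an open disc $D_0\subset K$ on which every function in $A(K)[f]$ is real analytic. In particular, $A(K)[f]\neq C(K)$.
\end{enumerate}
\end{thm}

The reason behind (iii) is that the maximal ideal space of $A(K)[f]$ contains a bidisc. Thus the failure of \eqref{eq:main} is visible well inside $K$, although the graph of $f$ over $K^\circ$ is totally real. Its cause lies in the behavior of $f$ near $\partial K$, and a small amount of smoothness rules it out.

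\begin{thm}\label{thm:holder}
Let $K\subset\C$ be any compact set and let $f$ be admissible. If $f$ is H\"older continuous on $K$ with some exponent $\alpha>0$, then $A(K)[f]=C(K)$.
\end{thm}

We have not found Theorem \ref{thm:holder} in the literature, although it follows rather quickly from Izzo's criterion. The more delicate point is that its hypothesis cannot be weakened at all. By a \emph{modulus of continuity} we mean a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write $f\in\Lambda_\omega(K)$ if $|f(z)-f(z')|\leq C\omega(|z-z'|)$ for some constant $C$ and all $z,z'\in K$.

\begin{thm}\label{thm:sharp}
For a modulus of continuity $\omega$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A(K)[f]=C(K)$ for every compact set $K\subset\C$ and every admissible $f\in\Lambda_\omega(K)$.
\item There is $\alpha>0$ such that $\omega(t)=O(t^\alpha)$ as $t\to0$.
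\end{enumerate}
Moreover, if \emph{(ii)} fails, then the function in Theorem \ref{thm:counter} can be chosen in $\Lambda_\omega(K)$.
\end{thm}

Let us describe the construction. We start from a function on a disc which is harmonic off three circles, and whose graph has a polynomial hull with interior points. In order to make the circles part of $\partial K$, we have to remove small discs accumulating at them. However small it is, each hole introduces new rational functions, and the proof of Theorem \ref{thm:holder} shows that these collapse the hull near the hole. We compensate by changing the function on an annulus around the hole, by an amount comparable to a small power of the radius. The graph over the annulus then supports a new piece of hull, which we join to the old piece through a thin neck. This creates a new circle along which harmonicity fails, and the procedure is repeated. The interior of the resulting set has infinitely many components, and we do not know whether \eqref{eq:main} can fail when $K^\circ$ is connected.

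Theorem \ref{thm:holder} is proved in Section \ref{sec:holder}. Section \ref{sec:discs} develops the operation that inserts one hole. In Section \ref{sec:example} we iterate it and prove Theorems \ref{thm:counter} and \ref{thm:sharp}.

\section{Approximation under a H\"older condition}\label{sec:holder}

\subsection{Three results on uniform algebras}
Let $B$ be a closed subalgebra of $C(K)$ containing $A(K)$. We denote its maximal ideal space by $\mathfrak M_B$, and identify $K$ with the set of point evaluations in $\mathfrak M_B$. By a theorem of Arens \cite{Arens}, $\mathfrak M_{A(K)}=K$. Hence each $\varphi\in\mathfrak M_B$ acts on $A(K)$ as evaluation at the point $\pi(\varphi):=\varphi(z)\in K$. We shall use Rossi's local maximum modulus principle \cite[Section III.8]{Gamelin} in the following form: if $W\subset\mathfrak M_B$ is open and $g\in B$, then
\begin{equation}\label{eq:rossi}
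\sup_{\varphi\in W}|\varphi(g)|\leq \sup\{|\varphi(g)|:\varphi\in\partial W\cup(W\cap K)\}.
\end{equation}
The third result is the criterion of Izzo \cite{Izzo}, see also \cite{Boos}.

\begin{thm}[Izzo]\label{thm:izzo}
Let $B$ be a closed subalgebra of $C(K)$ containing $A(K)$. Assume that $\mathfrak M_B=K$, and that for almost every $a\in K^\circ$ some $g\in B$ is differentiable at $a$ with $\dbar g(a)\neq0$. Then $B=C(K)$.
\end{thm}

\subsection{The maximal ideal space}
The H\"older condition enters only in the first step below. The second step is a standard application of \eqref{eq:rossi}.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Put $B=A(K)[f]$. The function $\dbar f$ is antiholomorphic on $K^\circ$ and vanishes identically on no component, so it has at most countably many zeros. By Theorem \ref{thm:izzo}, it is enough to show that
\begin{equation}\label{eq:natural}
\varphi(f)=f(\pi(\varphi)),\qquad \varphi\in\mathfrak M_B.
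\end{equation}

\step{1}{Boundary points}
Suppose that $e=\pi(\varphi)\in\partial K$, and fix an integer $k\geq1/\alpha$. For $a\notin K$, let $e_a$ be a point of $K$ nearest to $a$. Since $|z-e_a|\leq2|z-a|$ for $z\in K$, there is a constant $C$, independent of $a$, such that
\[
|f(z)-f(e_a)|^k\leq C|z-a|,\qquad z\in K.
\]
Thus $(f-f(e_a))^k/(z-a)$ is an element of $B$ of norm at most $C$, and so
\[
|\varphi(f)-f(e_a)|^k\leq C|e-a|.
\]
Letting $a\to e$, we obtain $\varphi(f)=f(e)$.

\step{2}{Interior points}
Fix $\lambda\in\C$ and set
\[
m(z)=\max\bigl\{\Re\bigl(\lambda\varphi(f)-\lambda f(z)\bigr):\varphi\in\mathfrak M_B,\ \pi(\varphi)=z\bigr\},\qquad z\in K.
\]
This function is non-negative and upper semicontinuous, and it vanishes on $\partial K$ by Step 1. We claim that it is subharmonic on $K^\circ$. Let $D$ be a disc with $\overline D\subset K^\circ$, and let $q$ be a polynomial with $m\leq\Re q$ on $\partial D$. Note that $\Re q\geq0$ on $\overline D$. Choose polynomials $h_j$ with $\Re h_j\to\Re(\lambda f)$ uniformly on $\overline D$, and put $g_j=\exp(\lambda f-h_j-q)\in B$. Then
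\[
\log|\varphi(g_j)|\longrightarrow \Re\bigl(\lambda\varphi(f)-\lambda f(\pi(\varphi))\bigr)-\Re q(\pi(\varphi))
\]
uniformly on $\pi^{-1}(\overline D)$. The limit is non-positive on $\pi^{-1}(\partial D)$ and at the evaluations at points of $D$. By \eqref{eq:rossi} with $W=\pi^{-1}(D)$, it is non-positive on $W$. Hence $m\leq\Re q$ on $D$, which proves the claim. The maximum principle now gives $m\equiv0$. As $\lambda$ was arbitrary, \eqref{eq:natural} follows.
\end{proof}

\section{Sets filled with analytic discs}\label{sec:discs}

\subsection{Disc points}
Points of $\C^2$ are written $(z,w)$, and we say that $(z,w)$ lies \emph{over} $z$. For $Y\subset\C^2$ we put $Y_z=\{w:(z,w)\in Y\}$. A point $x\in Y$ is a \emph{disc point} of $Y$ if there is a nonconstant holomorphic map $\psi$ from the unit disc into $Y$ with $\psi(0)=x$. This property is local, it passes to larger sets, and it holds at interior points of $Y$. We denote by $\mathcal E(Y)$ the set of points of $Y$ which are not disc points. Sets with a local maximum property are a classical means of exhibiting hulls, see \cite{Wermer82} and \cite{Slodkowski}. We need only the two elementary facts below.

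\begin{lemma}\label{lem:max}
Let $Y\subset\C^2$ be compact and non-empty, and let $P$ be holomorphic near $Y$. Then $\max_Y|P|=\sup_{\mathcal E(Y)}|P|$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the composition of $|P|^2+\varepsilon(|z|^2+|w|^2)$ with a nonconstant holomorphic map of the unit disc is subharmonic and nonconstant. Hence the maximum of this function on $Y$ is not attained at a disc point. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $U$ be a real pluriharmonic function near $x_0=(z_0,w_0)$. Let $v$ be a real smooth function near $z_0$ which is either harmonic or satisfies $\Delta v(z_0)>0$. If $U(x_0)=v(z_0)$, then $x_0$ is a disc point of $\{U(z,w)\leq v(z)\}$.
\end{lemma}

\begin{proof}
There is a holomorphic function $q$ near $z_0$ such that $\Re q\leq v$, with equality at $z_0$. When $\Delta v(z_0)>0$, this follows from Taylor's formula. Near $x_0$ we may write $U-\Re q=\Re\Phi$, where $\Phi$ is holomorphic and $\Phi(x_0)=0$. By the local parametrization of analytic curves, $x_0$ is a disc point of $\{\Phi=0\}$. On that set, $U=\Re q\leq v$.
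\end{proof}

We shall modify sets at places where they have the following form. A compact set $Y\subset\C^2$ is called \emph{flexible at} $(a,c)$ if, over some open disc $D$ centered at $a$, it is given by an inequality $U(z,w)\leq v(z)$, where:
\begin{enumerate}
\item[(F1)] $U:D\times\C\to[-\infty,\infty)$ is continuous and tends to $+\infty$ as $w\to\infty$, uniformly in $z$, while $v$ is smooth and $\Delta v>0$ on $D$;
\item[(F2)] $U$ is pluriharmonic near every point $(a,w)$ at which $U(a,w)=v(a)$;
\item[(F3)] the open set $\{w:U(a,w)<v(a)\}$ is connected and contains $c$.
\end{enumerate}
Flexibility depends only on the part of $Y$ over a neighborhood of $a$. It is preserved by changes of coordinates $(z,w)\mapsto(h_1(z),\lambda w+h_2(z))$, where $h_1,h_2$ are holomorphic near $a$, $h_1'(a)\neq0$ and $\lambda\neq0$.

\subsection{A model set}
Our building block is a part of the polynomial hull of the graph
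\[
\Gamma_*=\{(\xi,1/\bar\xi):1\leq|\xi|\leq2\}.
\]
Throughout, $I$ denotes the real interval $[1/4,1]$.

\begin{lemma}\label{lem:model}
There are a compact set $M\subset\C^2$ and a constant $0<b<1$ such that:
\begin{enumerate}[(i)]
\item $\{|\xi|\leq b,\ |\eta|\leq b\}\subset M\subset\{|\xi|\leq2,\ |\eta|\leq1/b\}$;
\item $\mathcal E(M)\subset\Gamma_*$;
\item $M$ is flexible at $(\xi,p\xi)$ whenever $|\xi|<1$ and $p\in I$, and also at $(\xi,\eta)$ whenever $|\xi|,|\eta|\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve the Dirichlet problem on the complement of $I$ in the Riemann sphere with boundary values $\log(1+p)$, and add twice the Green function with pole at infinity. This gives a continuous function $u$ on $\C$, harmonic off $I$, such that
\[
u(p)=\log(1+p)\quad\text{on } I,\qquad u\geq\log(5/4)\quad\text{on }\C,
\]
and such that $h(t)=u(1/t)+2\log|t|$ extends harmonically across $t=0$. Define
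\[
U(\xi,\eta)=u(\eta/\xi)+2\log|\xi|,\qquad \xi\neq0.
\]
Since $U(\xi,\eta)=2\log|\eta|+h(\xi/\eta)$ when $\xi/\eta$ is small, $U$ extends continuously to $\C^2\setminus\{0\}$, and it is pluriharmonic off the closed cone $\mathcal C=\{(\xi,p\xi):\xi\in\C,\ p\in I\}$. By homogeneity,
\begin{equation}\label{eq:hom}
U(\xi,\eta)=\log(|\xi|^2+|\eta|^2)+O(1).
\end{equation}
We set $U(0,0)=-\infty$, $v(\xi)=\log(1+|\xi|^2)$ and $M=\{U\leq v\}$. Note that $\Delta v>0$, and that for $\xi\neq0$,
\begin{equation}\label{eq:diff}
U(\xi,\eta)-v(\xi)=u(\eta/\xi)-\log(1+|\xi|^{-2}).
\end{equation}
The lower bound for $u$ shows that $|\xi|\leq2$ on $M$. By \eqref{eq:hom}, $M$ is compact and $U<v$ near the origin. We choose $b$ so small that (i) holds and $U<v$ for $|\xi|,|\eta|\leq b$.

By \eqref{eq:diff}, a point $(\xi,p\xi)\in\mathcal C$ satisfies $U=v$ only if $p=|\xi|^{-2}$, that is, only if it lies on $\Gamma_*$. So at a point of $M\setminus\Gamma_*$, either $U<v$, or $U=v$ and $U$ is pluriharmonic nearby. Lemma \ref{lem:disc} gives (ii). We also obtain (F1) and (F2) over each point $\xi$ with $|\xi|<1$.

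It remains to check (F3). For $\xi=0$, the set $J=\{\eta:U(\xi,\eta)<v(\xi)\}$ is a disc centered at $0$. For $0<|\xi|<1$ we have $J=\xi\cdot\{u<t\}$, where $t=\log(1+|\xi|^{-2})>\log 2$. The bounded open set $\{u<t\}$ contains $I$, and each of its components meets $I$ by the minimum principle. Hence it is connected, and (iii) follows.
\end{proof}

\subsection{Pinching a fiber}
The next lemma shrinks one fiber of a flexible set to a point, at a power rate, while all points over the nearby values of $z$ remain disc points.

\begin{lemma}\label{lem:pinch}
Let $Y$ be flexible at $(a,c)$. For every sufficiently small $\delta>0$ there are a compact set $Y'\subset\C^2$ and constants $0<\alpha<1<L$ such that:
\begin{enumerate}[(i)]
\item $Y'$ coincides with $Y$ over $\{|z-a|\geq\delta\}$;
\item every point of $Y'$ over $\{0<|z-a|\leq\delta\}$ is a disc point of $Y'$;
\item for all $z$ sufficiently close to $a$,
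\[
\{w:|w-c|\leq L^{-1}|z-a|^\alpha\}\subset Y'_z\subset\{w:|w-c|\leq L|z-a|^\alpha\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a=0$. Let $D,U,v$ be as in the definition of flexibility, and let $J$ be the set in (F3).

\step{1}{Choice of constants}
By (F1), (F2) and compactness, for all small $\delta,\gamma\in(0,1)$ the function $U$ is pluriharmonic near the set
\begin{equation}\label{eq:collar}
\{(z,w):|z|\leq\delta,\ v(z)-2\gamma\leq U(z,w)\leq v(z)\}.
\end{equation}
We take $\gamma$ so small that the compact set $Q=\{w:U(0,w)\leq v(0)-\gamma\}$ contains $c$. Since $J$ is connected and contains $Q$, there is a smoothly bounded domain $\Omega$ with $Q\subset\Omega$ and $\overline\Omega\subset J$. By (F1), there are $0<\gamma'<\gamma$ and $0<\rho_0<\delta/2$ such that, for $|z|\leq\rho_0$,
\begin{align}
w\in\overline\Omega\quad&\Longrightarrow\quad U(z,w)\leq v(z)-\gamma',\label{eq:A}\\
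U(z,w)\leq v(z)-2\gamma\quad&\Longrightarrow\quad w\in Q.\label{eq:B}
\end{align}

\step{2}{The outer piece}
Let $0\leq\chi\leq1$ be a smooth function with compact support in $\{|z|<\delta\}$ which equals $1$ for $|z|\leq\delta/2$. Put
\[
v_\varepsilon(z)=v(z)+\varepsilon\chi(z)\log|z|,\qquad \rho_1=e^{-\gamma'/\varepsilon},\qquad\rho_2=e^{-2\gamma/\varepsilon}.
\]
Fix $\varepsilon>0$ so small that $\rho_1\leq\rho_0$ and $\Delta v_\varepsilon>0$ for $0<|z|\leq\delta$. Then $\rho_2<\rho_1$, and
\begin{equation}\label{eq:levels}
v_\varepsilon=v-\gamma'\quad\text{on }|z|=\rho_1,\qquad v_\varepsilon=v-2\gamma\quad\text{on }|z|=\rho_2.
\end{equation}
Consider the compact set
\[
Y^{\rm out}=\{(z,w)\in Y:|z|\geq\delta\}\cup\{(z,w):\rho_2\leq|z|\leq\delta,\ U(z,w)\leq v_\varepsilon(z)\}.
\]
For $\rho_2<|z|\leq\delta$ we have $v-2\gamma\leq v_\varepsilon\leq v$. A point of $Y^{\rm out}$ over such a $z$ is therefore either an interior point, or a point of \eqref{eq:collar} at which $U=v_\varepsilon$. By Lemma \ref{lem:disc}, it is a disc point of $Y^{\rm out}$.

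\step{3}{The neck}
Let $g$ be the Green function of $\Omega$ with pole at $c$, extended by $0$ to $\partial\Omega$. Choose $0<\alpha<1$ with $\alpha\log(\rho_1/\rho_2)\leq\min_Qg$, and define the compact set
\[
N=\bigl\{(z,w):|z|\leq\rho_1,\ w\in\overline\Omega,\ e^{-g(w)}\leq(|z|/\rho_1)^\alpha\bigr\}.
\]
If $(z,w)\in N$ and $0<|z|<\rho_1$, then $w\in\Omega$. Either $(z,w)$ is an interior point of $N$, or $w\neq c$ and $-g(w)=\alpha\log(|z|/\rho_1)$. By the harmonic case of Lemma \ref{lem:disc}, it is a disc point of $N$.

We set $Y'=Y^{\rm out}\cup N$, so that (i) holds. By \eqref{eq:A} and \eqref{eq:levels}, the points of $N$ over $|z|=\rho_1$ belong to $Y^{\rm out}$, and so they are disc points of $Y^{\rm out}$. By \eqref{eq:B}, \eqref{eq:levels} and the choice of $\alpha$, the points of $Y^{\rm out}$ over $|z|=\rho_2$ belong to $N$, and so they are disc points of $N$. This proves (ii). Finally, $Y'_z=N_z$ for $|z|<\rho_2$, and $e^{-g(w)}$ is comparable to $|w-c|$ on $\overline\Omega$. This proves (iii).
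\end{proof}

\subsection{Inserting a hole}
We now replace the tip of the neck by an inverted copy of the model. The accompanying change of the function is a rescaling of
\[
\beta_*(\zeta)=\begin{cases}3\bar\zeta,&|\zeta|\leq1/2,\\ 1/\zeta-\bar\zeta,&1/2\leq|\zeta|\leq1,\\ 0,&1\leq|\zeta|\leq\infty,\end{cases}
\]
which is a Lipschitz function with $|\beta_*|\leq3/2$. For the rest of the paper, $\omega$ is a modulus of continuity for which condition (ii) of Theorem \ref{thm:sharp} fails. Thus
\begin{equation}\label{eq:omega}
\text{for each $\alpha>0$ there are arbitrarily small $r>0$ with }\omega(r)\geq r^\alpha.
\end{equation}

\begin{prop}\label{prop:hole}
Suppose that $f_0=F+\overline G$ near $a\in\C$, where $F$ is holomorphic near $a$ and $G$ is a M\"obius transformation with $G(a)=0$. Let $Y$ be flexible at $(a,f_0(a))$, and let $\varepsilon>0$. Then there are numbers $0<r<s$ and a compact set $\widetilde Y\subset\C^2$ such that, with
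\[
H=\{|G|<r/2\},\qquad T=\{|G|\leq r\},\qquad V=\{r<|G|<5r/4\},
\]
and $\beta=(r+s)\beta_*(G/r)$, the following hold.
\begin{enumerate}[(i)]
\item $T\cup V\subset\{|z-a|<\varepsilon\}$. The set $\widetilde Y$ coincides with $Y$ over $\{|z-a|\geq\varepsilon\}$ and has no points over $H$.
\item $\mathcal E(\widetilde Y)$ is contained in the union of $\mathcal E(Y)$ and the graph of $f_0+\beta$ over $T\setminus H$.
\item $\widetilde Y$ is flexible at $(z,f_0(z))$ for every $z\in V$.
\item In the interior of $T\setminus H$, the function $f_0+\beta$ is harmonic and $\dbar(f_0+\beta)$ has no zeros.
\item $|\beta|\leq\varepsilon$, and $|\beta(z)-\beta(z')|\leq\varepsilon\,\omega(|z-z'|)$ for all $z,z'\in\C$.
\end{enumerate}
\end{prop}

\begin{proof}
We first fix the scales, then glue, and finally locate the graphs in the new set.

\step{1}{The scales}
Apply Lemma \ref{lem:pinch} with $c=f_0(a)=F(a)$ and some $\delta<\varepsilon$. Near $a$, $|G(z)|$ is comparable to $|z-a|$, and $F(z)-c=o(|z-a|^\alpha)$. After increasing $L$, we therefore have
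\begin{equation}\label{eq:neck}
\{w:|w-F(z)|\leq L^{-1}|G(z)|^\alpha\}\subset Y'_z\subset\{w:|w-F(z)|\leq L|G(z)|^\alpha\}
\end{equation}
for $z$ in a neighborhood $O\subset\{|z-a|<\delta\}$ of $a$ on which $f_0=F+\overline G$. With $b$ from Lemma \ref{lem:model}, put
\[
s=r^{\alpha/2},\qquad r_1=4r/b,\qquad r_2=r^{1/4}.
\]
For all small $r$, the disc $\{|G|\leq r_2\}$ lies in $O$, and
\begin{equation}\label{eq:scales}
r<s,\qquad 4r<r_1<r_2,\qquad Lr_1^\alpha\leq bs/2,\qquad 3s/b\leq L^{-1}r_2^\alpha.
\end{equation}
The function $\beta$ is bounded by $3s$ and has Lipschitz constant $O(s/r)$ as $r\to0$. By concavity, $\omega(t)\geq\omega(r)\min(1,t/r)$. Hence
\[
|\beta(z)-\beta(z')|\leq Cs\min(1,|z-z'|/r)\leq\frac{Cs}{\omega(r)}\,\omega(|z-z'|),
\]
with $C$ independent of $r$. By \eqref{eq:omega}, there are arbitrarily small $r$ with $\omega(r)\geq r^{\alpha/4}$, and for these $s/\omega(r)\leq r^{\alpha/4}$. We fix such an $r$, so small that (v) also holds.

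\step{2}{Gluing}
Over $O\setminus\{a\}$, introduce holomorphic coordinates $(\xi,\eta)$ by
\begin{equation}\label{eq:coord}
\xi=r/G(z),\qquad w=F(z)+(r+s)\xi-s\eta.
\end{equation}
Define $\widetilde Y=X_1\cup X_2$, where
\[
X_1=\{(z,w)\in Y':|G(z)|\geq r_1\},\qquad X_2=\{(z,w):0<|G(z)|\leq r_2,\ (\xi,\eta)\in M\}.
\]
Since $|\xi|\leq2$ on $M$, the set $X_2$ is compact and has no points over $H$. This gives (i).

We check that each piece contains the end of the other. If $(z,w)\in X_1$ and $|G(z)|=r_1$, then $|\xi|=b/4$, and \eqref{eq:neck} and \eqref{eq:scales} give
\[
|\eta|\leq\frac{|w-F(z)|}{s}+2|\xi|\leq b.
\]
Hence $(z,w)\in X_2$. If $(z,w)\in X_2$ and $|G(z)|=r_2$, then
\[
|w-F(z)|\leq2s|\xi|+s|\eta|\leq3s/b\leq L^{-1}r_2^\alpha.
\]
Hence $(z,w)\in X_1$.

By Lemma \ref{lem:pinch}, the points of $X_1$ with $|G(z)|>r_1$ and $|z-a|\leq\delta$ are disc points of $X_1$. These include the points of $X_2$ with $|G(z)|=r_2$. By Lemma \ref{lem:model}, the points of $X_2$ with $|G(z)|<r_2$ and $(\xi,\eta)\notin\Gamma_*$ are disc points of $X_2$. These include the points of $X_1$ with $|G(z)|=r_1$. Over $\{|z-a|>\delta\}$ the sets $\widetilde Y$ and $Y$ coincide. Consequently, every point of $\mathcal E(\widetilde Y)$ lies in $\mathcal E(Y)$ or satisfies $(\xi,\eta)\in\Gamma_*$.

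\step{3}{The graphs}
The set $T\setminus H$ corresponds to $1\leq|\xi|\leq2$, and there
\[
f_0+\beta=F+\frac{(r+s)r}{G}-\frac sr\,\overline G=F+(r+s)\xi-\frac{s}{\bar\xi}.
\]
This proves (iv). Comparing with \eqref{eq:coord}, we see that the graph of $f_0+\beta$ over $T\setminus H$ is exactly $\Gamma_*$ in the coordinates $(\xi,\eta)$, which proves (ii).

Over $V$, the set $\widetilde Y$ coincides with $X_2$, and $f_0=F+r/\bar\xi$. The graph of $f_0$ over $V$ is thus given by
\[
\eta=p\,\xi,\qquad p=1-\frac rs\bigl(|\xi|^{-2}-1\bigr).
\]
Since $1<|\xi|^{-2}<25/16$ on $V$ and $r<s$, we have $|\xi|<1$ and $p\in I$. Now (iii) follows from Lemma \ref{lem:model}(iii) and the invariance of flexibility under \eqref{eq:coord}.
\end{proof}

\section{Harmonicity does not imply approximation}\label{sec:example}

\subsection{The initial function}
Let $\rho=b/3$, and define $\tau>0$ by $\tau(\rho^{-2}-1)=1/2$. On $K_0=\{|z|\leq2\}$ we consider
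\[
f_0(z)=\begin{cases}1/\bar z,&1\leq|z|\leq2,\\ (1+\tau)z-\tau/\bar z,&\rho\leq|z|\leq1,\\ z/2+\rho\,\beta_*(z/\rho),&|z|\leq\rho.\end{cases}
\]
The formulas agree on the common circles, so $f_0$ is Lipschitz, and hence it belongs to $\Lambda_\omega(K_0)$. Near any point $a\in K_0^\circ$ off the three circles
\begin{equation}\label{eq:circles}
|z|=1,\qquad|z|=\rho,\qquad|z|=\rho/2,
\end{equation}
we can write $f_0=F+\overline G$ as in Proposition \ref{prop:hole}. In particular, $f_0$ is harmonic near $a$ and $\dbar f_0(a)\neq0$.

For $\rho\leq|z|\leq1$ we have $f_0(z)/z=1-\tau(|z|^{-2}-1)\in[1/2,1]$, while $|f_0(z)|\leq2\rho<b$ for $|z|\leq\rho$. Let $Y_0=M$, regarded as a set in the $(z,w)$ space. Lemma \ref{lem:model} shows that $Y_0$ is flexible at $(a,f_0(a))$ whenever $|a|<1$, and that $\mathcal E(Y_0)$ lies on the graph of $f_0$ over $\{1\leq|z|\leq2\}$.

\subsection{The counterexample}
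The implication from (ii) to (i) in Theorem \ref{thm:sharp} is Theorem \ref{thm:holder}. Moduli satisfying \eqref{eq:omega} exist, for instance with $\omega(t)=1/\log(1/t)$ for small $t$. It therefore remains to construct, for our fixed $\omega$, a set $K$ and a function $f\in\Lambda_\omega(K)$ as in Theorem \ref{thm:counter}.

\begin{proof}[Proof of Theorems \ref{thm:counter} and \ref{thm:sharp}]
The argument has four steps.

\step{1}{The iteration}
Let $V$ be the open region between two disjoint nested circles, and let $\Sigma$ be one of these circles. By a \emph{fringe} for $\Sigma$ in $V$ we mean a sequence of pairwise disjoint closed discs in $V$, with summable radii, whose centers have exactly $\Sigma$ as their set of limit points. Fringes exist, and the sum of the radii can be made as small as we wish.

Choose fringes for the three circles \eqref{eq:circles}, respectively, in the disjoint annuli
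\[
3/4<|z|<1,\qquad\rho<|z|<5\rho/4,\qquad\rho/2<|z|<5\rho/8.
\]
Their discs form the first generation, and we declare them to be \emph{pending}. We construct compact sets $Y_1,Y_2,\dots$ while maintaining the following condition: after stage $n$ the pending discs are pairwise disjoint, and $Y_n$ is flexible at $(a,f_0(a))$ for the center $a$ of each of them. The condition holds for $n=0$.

At stage $n\geq1$, we select a pending disc $B_n$. We apply Proposition \ref{prop:hole} to $Y_{n-1}$ and $f_0$ at the center of $B_n$, with $\varepsilon$ smaller than both $2^{-n}$ and the radius of $B_n$. Denote the resulting objects by $Y_n$, $H_n$, $T_n$, $V_n$ and $\beta_n$. We then choose a fringe for the circle $\partial T_n$ in $V_n$ whose radii have sum at most $2^{-n}$. Its discs are the \emph{children} of $B_n$, and they replace $B_n$ among the pending discs. Parts (i) and (iii) of the proposition show that our condition is preserved.

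The discs are naturally labelled by the non-empty finite sequences of positive integers. We fix in advance an enumeration of these labels in which each label comes after its proper initial segments, and select the discs in that order. In this way every pending disc is eventually selected. Note that the radii of the discs $B_n$ are summable.

A disc that is pending after stage $n$ is disjoint from $T_n$, and so are its descendants. Hence the closed discs $T_n$ are pairwise disjoint, and $Y_n$ lies over $K_0\setminus(H_1\cup\dots\cup H_n)$. We define
\[
K=K_0\setminus\bigcup_{n\geq1}H_n,\qquad f=f_0+\sum_{n\geq1}\beta_n.
\]
By Proposition \ref{prop:hole}(v), the series converges uniformly and $f\in\Lambda_\omega(K)$. We have $f=f_0+\beta_n$ on $T_n$, and $f=f_0$ outside the union of the $T_n$. The annuli $T_n\setminus H_n$ and $\{1\leq|z|\leq2\}$ are contained in $K$. By Proposition \ref{prop:hole}(ii) and induction,
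\begin{equation}\label{eq:ends}
\mathcal E(Y_n)\subset\{(z,f(z)):z\in K\},\qquad n\geq0.
\end{equation}
Nothing is ever changed over $D_0=\{|z|<\rho/2\}$. Hence $D_0\subset K$, $f(z)=z/2+3\bar z$ on $D_0$, and
\begin{equation}\label{eq:bidisc}
D_0\times\{|w|<b\}\subset Y_n,\qquad n\geq0.
\end{equation}

\step{2}{Harmonicity of $f$}
We call the circles \eqref{eq:circles} and the circles $\partial T_n$ the \emph{seams}. Each seam has a fringe, and each disc of that fringe contains one of the holes $H_n$. Hence no seam meets $K^\circ$.

Let $z\in K^\circ$. Since $T_n$ contains $H_n$ and its diameter tends to $0$, some neighborhood of $z$ meets only finitely many $T_n$. As $z$ lies on no seam, there are two possibilities. Either $z$ is an interior point of some $T_n\setminus H_n$, or $f=f_0$ near $z$ and $z$ is off the circles \eqref{eq:circles}. In both cases $f$ is harmonic near $z$ and $\dbar f(z)\neq0$, in the first case by Proposition \ref{prop:hole}(iv). This proves part (ii) of Theorem \ref{thm:counter}.

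\step{3}{The set $K$}
Let $Z$ be the set of points that belong to infinitely many $B_n$. It has length zero, because the radii are summable. We claim that $\partial K$ is contained in the union of $\partial K_0$, the circles $\partial H_n$, the seams and $Z$.

Let $z\in\partial K$ lie on none of these circles. Then some sequence of distinct holes converges to $z$. The discs of the first generation accumulate only on seams, so one of them contains infinitely many of these holes, and hence contains $z$. With one exception, the holes in that disc lie in its children, which again accumulate only on a seam. So one of the children contains infinitely many of the holes, as well as $z$. Continuing in this way, we find that $z\in Z$. This proves the claim, and shows that $\partial K$ has $\sigma$-finite length.

Every point of $\partial K$ lies on $\partial K_0$ or on some $\partial H_n$, or else is the limit of a sequence of distinct holes. In each case it is a limit of interior points of the annuli $\{1\leq|z|\leq2\}$ and $T_n\setminus H_n$. Thus $K$ is the closure of $K^\circ$.

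By a theorem of Besicovitch \cite{Besicovitch}, a compact set of $\sigma$-finite length is removable for continuous holomorphic functions, that is, it has zero continuous analytic capacity. Tolsa's inner boundary theorem \cite{Tolsa} states that $A(K)=R(K)$ whenever the inner boundary of $K$ has zero continuous analytic capacity. Here the inner boundary consists of the points of $\partial K$ which lie on the boundary of no component of $\C\setminus K$. We conclude that $A(K)=R(K)$, and part (i) of Theorem \ref{thm:counter} is proved.

\step{4}{The algebra $A(K)[f]$}
Let $P(z,w)$ be a polynomial in $w$ whose coefficients are rational functions of $z$ with poles off $K$. For some $n$, all the poles that belong to $K_0$ lie in $H_1\cup\dots\cup H_n$. Then $P$ is holomorphic near $Y_n$. Lemma \ref{lem:max}, together with \eqref{eq:ends} and \eqref{eq:bidisc}, gives
\begin{equation}\label{eq:final}
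\sup_{z\in D_0,\ |w|<b}|P(z,w)|\leq\max_{z\in K}|P(z,f(z))|.
\end{equation}
Now let $g\in A(K)[f]$. Since $A(K)=R(K)$, there are functions $P_j$ of the above form such that $P_j(z,f(z))\to g(z)$ uniformly on $K$. By \eqref{eq:final}, the $P_j$ converge uniformly on the bidisc $D_0\times\{|w|<b\}$ to a holomorphic function $\Phi$. Since $|f|<b$ on $D_0$, we obtain
\[
g(z)=\Phi(z,\,z/2+3\bar z),\qquad z\in D_0.
\]
Hence $g$ is real analytic on $D_0$. This proves part (iii) of Theorem \ref{thm:counter}, and with it both theorems.
\end{proof}

\end{document}
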